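# A short proof of summability for moment integro-differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lastra, Michalik and Suwińska proved a summability theorem for formal solutions of linear moment integro-differential equations. We give a short, self-contained proof. It uses no Borel or Laplace transform and no majorant polynomials: one contour integral bounds the moment derivatives, and the solution is then dominated by a geometric series. The same integral shows that their additional Assumption (A) always holds.

## 1. The theorem

The letter $C$ denotes constants that may change from line to line and do not depend on running indices.

### Setting

We work in the setting of [1]. Let $(M_n)$ be a strongly regular sequence. The estimates use only that $M_0=1$, that $M_{n+1}/M_n$ is nondecreasing, and that
$$M_aM_b\le M_{a+b}\le C^{a+b}M_aM_b. \tag{1}$$
Replacing $M_n$ by $M_n/M_1^n$ changes only constants, so we assume that $(M_n)$ is nondecreasing. Let $s_1,s_2>0$, and let $m_1,m_2$ be positive sequences with
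$$C_0^{-1}\Big(\frac{M_{n+1}}{M_n}\Big)^{s_i}\le\frac{m_i(n+1)}{m_i(n)}\le C_0\Big(\frac{M_{n+1}}{M_n}\Big)^{s_i}\qquad(i=1,2). \tag{2}$$

The moment derivative $D=\partial_{m_1,t}$ and its right inverse act on formal series by
$$D1=0,\qquad Dt^{n+1}=\frac{m_1(n+1)}{m_1(n)}t^n,\qquad D^{-1}t^n=\frac{m_1(n)}{m_1(n+1)}t^{n+1}.$$
Define $\delta=\partial_{m_2,z}$ and $J=\partial_{m_2,z}^{-1}$ in the same way, using $m_2$ and $z$.

As in [1, §3.2], $m=m_1$ is the *moment sequence* of a pair of kernel functions $e,E$. We need the following part of that definition. There are $\alpha\in(0,\pi)$ and a strongly regular sequence $(L_n)$ such that, with $W(x)=\sup_{n\ge0}x^n/L_n$, the following hold for every small $\varepsilon>0$.

* **(K1)** The function $e$ is holomorphic for $|\arg\xi|<\alpha$, and $m(n)=\int_0^\infty\xi^{n-1}e(\xi)\,d\xi$. Moreover $|e(\xi)|\le C/W(|\xi|/C)$ for $|\arg\xi|\le\alpha-\varepsilon$.
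* **(K2)** The function $E(y)=\sum_n y^n/m(n)$ is entire, and $|E(y)|\le CW(C|y|)$. Moreover $E$ is bounded for $\alpha+\varepsilon\le\arg y\le2\pi-\alpha-\varepsilon$.

Consider the equation
$$\hat u-\sum_{i\in\mathcal K}\sum_{q=0}^{p_i}a_{iq}(z)D^{-i}\delta^q\hat u=\hat f, \tag{3}$$
where $\kappa\in\mathcal K\subset\{1,\dots,\kappa\}$. Put $p=p_\kappa$. The $a_{iq}$ are holomorphic near $0$, and $a_{\kappa p}(0)\ne0$. The Newton polygon hypothesis of [1] says that
$$\frac1k:=\frac{s_2p}{\kappa}-s_1>0,\qquad \frac{p_i}{i}\le\frac p\kappa\quad(i\in\mathcal K). \tag{4}$$
Since $D^{-1}$ raises the order in $t$, equation (3) has a unique formal solution $\hat u=\sum_n\hat u_n(t)z^n$.

### Summability

Put $N_n=M_n^{1/k}$ and $\overline{\mathbb M}=(N_n)$. Fix a direction $d$, and consider the sectors
$$S(\beta,\tau)=\{0<|t|<\tau,\ |\arg t-d|<\beta/2\}$$
on the Riemann surface of the logarithm. Call such a sector *wide* if $\beta>\pi\omega(\overline{\mathbb M})$, where $\omega$ is the growth index of [1]. The value of this threshold plays no role in the estimates.

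Let $\mathbb F$ be a Banach space and $\hat\varphi=\sum\varphi_nt^n\in\mathbb F[[t]]$. Define $\|\hat\varphi\|_{S,A}\in[0,\infty]$ as the infimum of all $K$ for which some holomorphic $\varphi:S\to\mathbb F$ satisfies
$$\Big\|\varphi(t)-\sum_{n<\nu}\varphi_nt^n\Big\|\le KA^\nu N_\nu|t|^\nu\qquad(t\in S,\ \nu\ge0). \tag{5}$$
The series is *summable*, meaning $\overline{\mathbb M}$-summable in the direction $d$, if $\|\hat\varphi\|_{S,A}<\infty$ for some wide $S$ and some $A$.

For series in $(t,z)$ we use the Banach algebras
$$\mathbb F_\rho=\Big\{b=\sum b_nz^n:\ |b|_\rho=\sum|b_n|\rho^n<\infty\Big\}.$$
Such a series is *summable* if it is summable in $\mathbb F_\rho[[t]]$ for some $\rho>0$. By Cauchy's inequalities, supremum norms on discs give the same notion.

**Theorem A** ([1, Theorem 2]). *If $\hat f$ and $D^{-\kappa}\hat u_0,\dots,D^{-\kappa}\hat u_{p-1}$ are summable, then $\hat u$ is summable.*

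In [1], the series $D^{-i}\hat u_n$ with $n<p$ are assumed summable for every $i\in\mathcal K$. We use only $i=\kappa$.

The statement in [1] uses one symbol for the coefficient spaces of $\hat f$ and $\hat u$, but its proof shrinks the disc in $z$, as ours does. Section 5 shows that this shrinking is unavoidable, and that the kernel assumption on $m_1$ cannot be dropped.

**Theorem B.** *The operator $D^{-1}$ preserves summability; that is, Assumption (A) of [1] always holds. Consequently, $\hat u$ is summable if and only if $\hat f,\hat u_0,\dots,\hat u_{p-1}$ are summable. In that case the sums satisfy (3).*

### Previous work and what is new

For ordinary derivatives the criterion is due to Remy [3], who also allows coefficients depending on $t$. The moment equation with operator $D^\kappa-a(z)\delta^p$ was treated in [2]. The only previous proof of Theorem A that I know is that of [1]. It has three parts.

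1. It starts from a bound for the moment derivatives of a sum. This comes from [2], which works in the Borel plane and uses the theorem of [5] on products of moment sequences.
2. It bounds a Neumann series by recursively defined majorant polynomials, which it then estimates combinatorially ([1, Lemmas 9 and 10, and all of §5]).
3. It recovers the asymptotic expansion by generalized Borel–Laplace inversion.

Here Section 2 replaces the first part by a direct argument on the sector. That argument controls all the remainders in (5) at once, so the third part disappears. The second part is replaced by the two inequalities (12) and (13). They say that $l$ integrations in $z$ gain a factor $M_l^{s_2}$, and that the accompanying derivatives in $t$ cost at most the same factor, up to geometric terms. The proof of Theorem A uses no result from summability theory.

The equivalence in Theorem B is [1, Theorem 3], where it is conditional on Assumption (A). That assumption is verified there for $m_1(n)=\Gamma(1+sn)$. I have not found the general statement in the literature.

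Several ingredients are borrowed. The reduction to a fixed-point equation in $z$ is that of [1, 3] and goes back to Balser and Loday-Richaud [4]. The integral in Lemma 1, for $\mu=0$, is the kernel used in [6, Proposition 3] and [2, Theorem 3]. Lemma 2 applies Hadamard's multiplication integral [8] to an asymptotic expansion. A related contour deformation is used in the Borel plane by Ichinobe and Michalik [7].

## 2. Moment derivatives on a sector

For $0<c\le1$ and $0<\varepsilon<1/2$, put
$$\Omega(c,\varepsilon)=\{|y|<c\}\cup\{2\varepsilon<\arg y<2\pi-2\varepsilon\}\subset\mathbb C .$$

**Lemma 1.** *Let $m$ be a moment sequence. Fix an integer $\mu\ge0$ and a small $\varepsilon>0$. There are $c,C$ such that, for every $j\ge1$, the series*
$$H_{j,\mu}(y)=\sum_{n\ge0}\frac{m(n+j)}{m(n+\mu)}y^n$$
*extends holomorphically to $\Omega(c,\varepsilon)$ and satisfies $|H_{j,\mu}|\le C^jm(j)$ there.*

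*Proof.* Let $\varepsilon<\min(\alpha,\pi-\alpha)$. For $|\theta|\le\alpha-\varepsilon$, let $\Gamma_\theta$ be the ray $\arg\xi=\theta$. On these rays, (K1) gives both $|e(\xi)|\le C$ and $|e(\xi)|\le C^{n+2}L_{n+1}|\xi|^{-n-1}$. These bounds allow us to rotate the ray in the integral for $m(n)$. Using the first for $|\xi|\le1$, the second for $|\xi|\ge1$, and (1) for $(L_n)$, we get
$$\int_{\Gamma_\theta}\xi^{n-1}e(\xi)\,d\xi=m(n),\qquad \int_{\Gamma_\theta}|\xi^{n-1}e(\xi)\,d\xi|\le C^nL_n\qquad(n\ge1). \tag{6}$$
At $x=L_{n+1}/L_n$ we have $W(x)=x^n/L_n$. Hence (K2) and Cauchy's inequality on the circle $C|y|=x$ give
$$L_n\le C^{n+1}m(n). \tag{7}$$

The entire function
$$E_\mu(y)=\sum_{n\ge0}\frac{y^n}{m(n+\mu)}=y^{-\mu}\Big(E(y)-\sum_{n<\mu}\frac{y^n}{m(n)}\Big)$$
is bounded in the sector of (K2). Consider
$$I_\theta(y)=\int_{\Gamma_\theta}\xi^{j-1}e(\xi)E_\mu(y\xi)\,d\xi .$$

Expand $E_\mu$ in its power series. By (6) and (7), the absolute value of the $n$th term has integral at most
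$$C^{n+j}\frac{L_{n+j}}{L_{n+\mu}}|y|^n\le C^{n+j}L_j|y|^n .$$
So on a disc $|y|<c$ independent of $j$ and $\theta$, we may integrate termwise. This gives $I_\theta=H_{j,\mu}$ and $|I_\theta|\le C^jL_j$ on that disc.

In the sector $\alpha+\varepsilon<\theta+\arg y<2\pi-\alpha-\varepsilon$, the factor $E_\mu(y\xi)$ is bounded. By (6), $I_\theta$ is holomorphic there, and again $|I_\theta|\le C^jL_j$.

Let $U_\theta$ be the union of the disc and this sector. The sets $U_\theta$ are star-shaped about $0$, so their pairwise intersections are connected. The functions $I_\theta$ therefore glue to a holomorphic function on $\bigcup_\theta U_\theta=\Omega(c,\varepsilon)$. Now apply (7). ∎

For $H=\sum h_ny^n$, write $H\odot\hat\varphi=\sum h_n\varphi_nt^n$.

**Lemma 2.** *Let $H$ be bounded and holomorphic on $\Omega(c,\varepsilon)$, and put $R=2/c$. Let $S=S(\beta,\tau)$ with $\beta>6\varepsilon$, and let $S'=S(\beta-6\varepsilon,\tau/R)$. Then*
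$$\|H\odot\hat\varphi\|_{S',RA}\le(1+AN_1\tau)\,\|H\|_\infty\,\|\hat\varphi\|_{S,A}.$$

*Proof.* Let $\gamma$ be the positively oriented boundary of $\{|x|\le R,\ |\arg x|\le3\varepsilon\}$. Its length is less than $2\pi R$. The function $H(1/x)$ is bounded and holomorphic outside the smaller closed sector $\{|x|\le R/2,\ |\arg x|\le2\varepsilon\}$. Deforming the circle $|x|=R$ to $\gamma$ gives
$$h_n=\frac1{2\pi i}\int_\gamma x^nH(1/x)\frac{dx}{x}\qquad(n\ge1).$$

Take $\varphi$ and $K$ as in (5). If $t\in S'$ and $x\in\gamma\setminus\{0\}$, then $tx\in S$. Define
$$\psi(t)=h_0\varphi_0+\frac1{2\pi i}\int_\gamma\big(\varphi(tx)-\varphi_0\big)H(1/x)\frac{dx}{x}.$$
The integrand is bounded, by (5) with $\nu=1$, so $\psi$ is holomorphic on $S'$. For $\nu\ge1$,
$$\psi(t)-\sum_{n<\nu}h_n\varphi_nt^n=\frac1{2\pi i}\int_\gamma\Big(\varphi(tx)-\sum_{n<\nu}\varphi_n\,(tx)^n\Big)H(1/x)\frac{dx}{x}.$$
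By (5), the right side has norm at most $\|H\|_\infty K(RA)^\nu N_\nu|t|^\nu$. The case $\nu=1$, together with $\|\varphi_0\|\le K$, gives $\|\psi(t)\|\le(1+AN_1\tau)\|H\|_\infty K$. This is the required bound for $\nu=0$. ∎

**Proposition 3.** *If $\hat\varphi\in\mathbb F[[t]]$ is summable, there are a wide sector $S'$ and constants $A',C$ such that*
$$\|D^j\hat\varphi\|_{S',A'}\le C^{j+1}M_j^{s_1+1/k}\qquad(j\ge0).$$

*Proof.* Suppose that (5) holds on a wide sector $S$, and put $\sigma^j\hat\varphi=\sum_n\varphi_{n+j}t^n$. Dividing (5), with $\nu+j$ in place of $\nu$, by $|t|^j$ and using (1), we obtain
$$\|\sigma^j\hat\varphi\|_{S,CA}\le K(CA)^jN_j .$$
For $j\ge1$, the definition of $D$ gives
$$D^j\hat\varphi=H_{j,0}\odot\sigma^j\hat\varphi .$$
Apply Lemmas 1 and 2, with $\varepsilon$ so small that $S'$ is wide. They give $\|D^j\hat\varphi\|_{S',A'}\le C^{j+1}m_1(j)N_j$, with $S'$ and $A'$ independent of $j$. This bound is trivial for $j=0$. Finally, $m_1(j)\le C^{j+1}M_j^{s_1}$ by (2). ∎

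## 3. Proof of Theorem A

We use two immediate properties of (5).

* **(P1)** If a bounded linear map $T$ between Banach spaces is applied coefficientwise, then $\|T\hat\varphi\|_{S,A}\le\|T\|\,\|\hat\varphi\|_{S,A}$.
* **(P2)** If $\sum_h\|\hat\varphi^{(h)}\|_{S,A}<\infty$, then $\sum_h\hat\varphi^{(h)}$ converges coefficientwise, and $\|\sum_h\hat\varphi^{(h)}\|_{S,A}\le\sum_h\|\hat\varphi^{(h)}\|_{S,A}$.

For (P2), note that (5) implies $\|\varphi(t)\|\le K$ and, on letting $t\to0$, also $\|\varphi_n\|\le KA^nN_n$. So the functions, their coefficients and the inequalities (5) can all be summed.

**Step 1: solve for the highest derivative in $z$.** Put $w=D^{-\kappa}\hat u$ and $a=a_{\kappa p}$. Since $D^{\kappa-i}w=D^{-i}\hat u$ for $0\le i\le\kappa$, equation (3) becomes
$$\delta^pw=-\hat f/a+\sum_{\lambda\in\Lambda}b_\lambda(z)D^{j_\lambda}\delta^{p-l_\lambda}w. \tag{8}$$
The finite sum consists of the following terms:

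* $a^{-1}D^\kappa w$, for which $(j_\lambda,l_\lambda)=(\kappa,p)$;
* $-a^{-1}a_{iq}D^{\kappa-i}\delta^qw$ with $(i,q)\ne(\kappa,p)$, for which $(j_\lambda,l_\lambda)=(\kappa-i,p-q)$.

By (4) we have $p\ge1$ and $q\le ip/\kappa$. Hence
$$1\le l_\lambda\le p,\qquad p\,j_\lambda\le\kappa\,l_\lambda. \tag{9}$$

Put $v=\delta^pw$. Then $w=w^0+J^pv$, where $w^0=\sum_{n<p}(D^{-\kappa}\hat u_n)z^n$. Substituting in (8) gives
$$v=g+\sum_{\lambda\in\Lambda}b_\lambda J^{l_\lambda}D^{j_\lambda}v,\qquad g=-\hat f/a+\sum_{\lambda\in\Lambda}b_\lambda D^{j_\lambda}\delta^{p-l_\lambda}w^0. \tag{10}$$
Each $\delta^qw^0$ is a polynomial in $z$ with summable coefficients. By Proposition 3 and (P1), $g$ is summable in some $\mathbb F_{\rho_0}[[t]]$. We take $\rho_0$ so small that $B=\max_\lambda|b_\lambda|_{\rho_0}$ is finite.

**Step 2: iterate.** Each operator $b_\lambda J^{l_\lambda}D^{j_\lambda}$ raises the order in $z$, and $D$ commutes with $J$ and with every $b_\lambda$. Iterating (10) therefore gives the formal identity
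$$v=\sum_{h\ge0}\ \sum_{\boldsymbol\lambda\in\Lambda^h}T_{\boldsymbol\lambda}D^jg,\qquad T_{\boldsymbol\lambda}=b_{\lambda_h}J^{l_{\lambda_h}}\cdots b_{\lambda_1}J^{l_{\lambda_1}}. \tag{11}$$
Here $j=j_{\lambda_1}+\dots+j_{\lambda_h}$, and only finitely many terms contribute to each power of $z$. Put also $l=l_{\lambda_1}+\dots+l_{\lambda_h}$. By (9), $l\ge h$ and $pj\le\kappa l$.

**Step 3: bound each term.** Work in $\mathbb F_\rho$ with $\rho\le\rho_0$. By (2) and the monotonicity of $M_{n+1}/M_n$, the norm of $J$ on the multiples of $z^n$ is at most $C_0\rho\,(M_n/M_{n+1})^{s_2}$. Counting from the right, the $(n+1)$st factor $J$ in $T_{\boldsymbol\lambda}$ acts on a multiple of $z^n$. The product of these bounds telescopes:
$$\|T_{\boldsymbol\lambda}\|_{\mathbb F_\rho\to\mathbb F_\rho}\le B^h(C_0\rho)^l\,M_l^{-s_2}. \tag{12}$$

Since $pj\le\kappa l$, inequality (1) gives $M_j^p\le M_{pj}\le M_{\kappa l}\le C^lM_l^\kappa$. Also $j\le\kappa l$ and $s_1+1/k=s_2p/\kappa$. So Proposition 3 provides a wide sector $S$ and constants $A,C_1$ such that
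$$\|D^jg\|_{S,A}\le C^{j+1}M_j^{s_2p/\kappa}\le C_1^{l+1}M_l^{s_2}. \tag{13}$$
This holds in $\mathbb F_{\rho_0}[[t]]$, and hence with the same constants for every $\rho\le\rho_0$.

Choose $\rho\le\rho_0$ with $C_0C_1\rho\le1$ and $|\Lambda|BC_0C_1\rho\le\frac12$. Multiplying (12) by (13) and using $l\ge h$, we get
$$\|T_{\boldsymbol\lambda}D^jg\|_{S,A}\le C_1B^h(C_0C_1\rho)^l\le C_1(2|\Lambda|)^{-h}.$$
There are $|\Lambda|^h$ terms of length $h$ in (11), so (P2) gives $\|v\|_{S,A}\le2C_1$. Thus $v$ is summable. By (P1), so is $w=w^0+J^pv$. By Proposition 3, so is $\hat u=D^\kappa w$. ∎

## 4. Proof of Theorem B

Comparing coefficients gives
$$D^{-1}\hat\varphi=\frac{m_1(0)}{m_1(1)}\varphi_0\,t+t^2\,(H_{1,2}\odot\sigma\hat\varphi).$$
Polynomials are summable, and multiplication by $t$ preserves summability. So Lemmas 1 and 2 show that $D^{-1}$ preserves summability.

Assumption (A) also asks that $D$ send the sum of $D^{-1}\hat\varphi$ to the sum of $\hat\varphi$. This is automatic, because in [1] the operator $D$ acts on sums through their formal series.

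If $\hat f,\hat u_0,\dots,\hat u_{p-1}$ are summable, Theorem A now shows that $\hat u$ is summable.

Conversely, suppose that $\hat u$ is summable. Then each $\hat u_n$ is summable by (P1). By (1) and (2), $m_2(n+1)/m_2(n)\le C^{n+1}$, so $\delta$ is bounded from $\mathbb F_\rho$ to $\mathbb F_{\rho/C}$. Hence every term on the left of (3) is summable, and so is $\hat f$.

The last assertion uses Watson's lemma: on a wide sector, the function $\varphi$ in (5) is unique [9]. Taking sums is therefore linear and commutes with bounded operators in $z$. Taking sums in (3) gives the analytic equation, with $D^{-i}u$ understood, as in [1], as the sum of $D^{-i}\hat u$. ∎

## 5. Remarks on the statement

**Ramified kernels.** Kernels with $\alpha\ge\pi$, which [1] mentions but sets aside, are defined by ramification. Their moments have the form $m(n)=\tilde m(\ell n)$, where $\ell$ is a positive integer and $\tilde m$ satisfies (K1) and (K2). Then
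$$H_{j,\mu}(y^\ell)=\frac1\ell\sum_{\zeta^\ell=1}\tilde H_{\ell j,\ell\mu}(\zeta y).$$
By Lemma 1 for $\tilde m$, the right side defines a holomorphic function of $y^\ell\in\Omega(c^\ell,\ell\varepsilon)$, bounded by $C^{\ell j}m(j)$. So Lemma 1 holds for $m$. Kernels were used nowhere else, so both theorems cover this case too.

In the next two examples, $M_n=m_2(n)=n!$, $s_1=s_2=1$, $m_1(0)=1$ and $d=0$. The equation is
$$\hat u-D^{-1}\partial_z^2\hat u=f(z),\qquad\text{so that}\qquad \hat u=\sum_{n\ge0}\frac{f^{(2n)}(z)}{m_1(n)}t^n .$$
Here $k=1$, and summability is classical Borel summability.

**The disc must be allowed to shrink.** Take $m_1(n)=n!$ and $f=1/(z_0-z)$, where $z_0=2+i\eta$ and $0<\eta<r<1$. The Borel transform of $\hat u$ is
$$\sum_{n\ge0}\binom{2n}{n}\frac{x^n}{(z_0-z)^{2n+1}}=\big((z_0-z)^2-4x\big)^{-1/2}.$$
At $z=0$, this function and its $z$-derivative are holomorphic and bounded in a sector around the positive $x$-axis. So $\hat u_0$, $\hat u_1$ and their primitives are summable, and all hypotheses hold on $|z|\le r$. At $z=i\eta$, however, the Borel transform is singular at $x=1$. Hence $\hat u$ is not summable on the whole disc $|z|\le r$.

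**Condition (2) cannot replace the kernel assumption on $m_1$.** We adapt a parity example from [7]. Take $m_1(n)=(2-(-1)^n)\,n!$, which satisfies (2), and
$$f(z)=\sum_{n\ge0}(-1)^n\frac{n!\,m_1(n+1)}{(2n)!}z^{2n},$$
which converges for $|z|<2$. Then $D^{-1}\hat u_1=0$ and $D^{-1}\hat u_0=\sum(-1)^nn!\,t^{n+1}$ are summable. But
$$\hat u_0=\frac13\sum_{n\ge0}\big(4+5(-1)^n\big)(n+1)!\,t^n$$
is not summable, since its Borel transform has a pole at $1$. So $\hat u$ is not summable on any disc.
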